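\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\G}{{\mathbf G}}
\newcommand{\N}{{\mathcal N}}
\numberwithin{equation}{section}

\begin{document}

\title[Manin's conjecture for parabolic bundles]{Manin's conjecture for moduli spaces of parabolic bundles over ${\mathbb F}_q(t)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
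\maketitle

\section{Introduction}

In [BM] and [P1], Batyrev, Manin and Peyre predicted the number of rational points of bounded height on a Fano variety. Over ${\mathbb F}_q(t)$, this is a prediction for the number of rational curves ([P2], [LT]). We first write it down for the varieties treated here.

Let $C$ be a smooth, projective, geometrically connected curve of genus $g\geq1$ over $k={\mathbb F}_q$, and $L$ a line bundle of degree $d$ on $C$. Let $P\subset C$ be a reduced divisor of degree $n$, consisting of $l$ closed points. We fix $r\geq2$ with $\gcd(r,2d+n)=1$. By a parabolic bundle we mean a pair $V_\emptyset\subset V_P$ of bundles of rank $r$ with $\det V_\emptyset\cong L$ and $V_P/V_\emptyset\cong\OO_P$. Stability is defined by the mean of the degrees in $V_\emptyset$ and $V_P$. This is the anticanonical choice of weights, and the moduli space $X$ of stable parabolic bundles [MS] is a smooth Fano variety of dimension $(r^2-1)(g-1)+n(r-1)$.

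For a Galois invariant curve class $\beta$, we set $h(\beta):=(-K_X,\beta)$. Let $N(\beta)$ be the number of $k$-morphisms $\PP^1\to X$ of class $\beta$ outside a suitable thin subset $Z$ of $X(k(t))$. The prediction is
\begin{equation}\label{eq:manin}
\sum_{h(\beta)\leq m}N(\beta)\sim c_X\sum_{\beta\text{ nef},\ h(\beta)\leq m}q^{h(\beta)}\qquad(m\to\infty),
\end{equation}
where $c_X$ is the Tamagawa constant
\begin{equation}\label{eq:const}
c_X:=\frac{q^{\dim X}}{(1-q^{-1})\prod_{c\in P}(1-q_c^{-1})}
\prod_{v\in\PP^1}\Bigl\{(1-q_v^{-1})\prod_{x\in P\otimes\kappa_v}(1-q_x^{-1})\Bigr\}
\frac{\#X(\kappa_v)}{q_v^{\dim X}}.
\end{equation}
Here $\kappa_x$ is the residue field of a closed point $x$, and $q_x:=\#\kappa_x$.

Over function fields, formulas of this kind are known for flag varieties [P2], toric varieties [Bo], hypersurfaces of low degree (see [LT]) and split quintic del Pezzo surfaces [BFG]. A version for split quartic del Pezzo surfaces and large $q$ is proved in [DLTT]. For moduli spaces of bundles, Castravet [C] and Mustopa and Teixidor i Bigas [MT] described components of the spaces of rational curves, but not their numbers of points.

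We shall prove \eqref{eq:manin} for every $q$, every rank $r\geq2$ and every genus $g\geq1$, provided that
\begin{equation}\label{eq:n}
n\geq7gr^4
\end{equation}
(Theorem \ref{thm:main}). The set $Z$ is explicit, and the whole nef cone is counted. We also obtain asymptotics for individual classes, and equidistribution modulo any finite set of places. For $P=\emptyset$ we prove only the upper bound with Peyre's constant (Corollary \ref{cor:upper}).

A rational curve on $X$ is a parabolic bundle on $\PP^1\times C$ which is stable on all fibers $v\times C$. Bundles which are generically trivial along the {\it other} fibration are counted by the product formula of Yoshioka [Y2] and Mozgovoy [Mo]. We compare the two conditions by Harder--Narasimhan filtrations. In rank $2$, such a passage from a ruling to a second fibration appears in [Y3]. Two further steps are needed. At small places $v$, we need the joint distribution of the restrictions to $v\times C$, and we obtain it by measure rigidity. At large places, we combine the elementary transformations of Langton [L] with the sieve of Ekedahl [Ek]. The sieve is the reason for \eqref{eq:n}.

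Section 2 contains lemmas on curves and the sieve. Section 3 treats invariant measures. In section 4 we count bundles on $\PP^1\times C$ with conditions along fibers, and in section 5 we compute $N(\beta)$.
\vspace{1pc}

{\it Notation.}

We set $K:=k(\PP^1)$, $F:=k(C)$ and $S:=\PP^1\times C$. The letters $v,w$ denote closed points of $\PP^1$, and $c,o$ closed points of $C$. For a sheaf $E$ on $S$, we write $E_v$, $E_K$ and $E|_c$ for the restrictions to $C_v:=v\times C$, $C_K$ and $\PP^1\times c$. Twists $E(m)$ come from $\PP^1$. If $E$ has rank $r$, then $\Delta(E):=2rc_2(E)-(r-1)c_1(E)^2$.

For a bundle $V$ of rank $r$ on a curve and a subbundle $W$ of rank $\rho$, $0<\rho<r$, we set
\begin{alignat*}{2}
s(W)&:=\rho\deg V-r\deg W,&\qquad \gamma(\rho)&:=\rho(r-\rho)(g-1),\\
\iota(V)&:=r\mu_{\max}(V)-\deg V,& b&:=2gr^2.
\end{alignat*}
We call $V$ {\it special} if $s(W)\leq\gamma(\rho)$ for some $W$ defined over the ground field of $V$.

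The {\it mass} of a family is $\sum_E1/\#\Aut E$, and $\sum'$ denotes a sum over isomorphism classes with these weights. $Z_Y(T)$ is the zeta function of a $k$-scheme $Y$, and $\zeta_Y(j):=Z_Y(q^{-j})$. Implied constants may depend on $C,L,P,r$.

\section{Preliminaries}

By Siegel's formula [HN], the bundles of rank $r$ on $C_v$ with a given determinant have mass
\begin{equation}\label{eq:siegel}
M_r=\frac{q_v^{(r^2-1)(g-1)}}{q_v-1}\,\omega_v,\qquad
\omega_v:=\zeta_{C_v}(2)\cdots\zeta_{C_v}(r)=1+O(q_v^{-1}).
\end{equation}
Let $\nu_v$ be the corresponding probability measure. We recall that $\#\Pic^0(C_v)=q_v^g(1+O(q_v^{-1/2}))$.

\begin{lem}\label{lem:mean}
\begin{enumerate}
\item The $\nu_v$-mean of the number of subbundles $W$ of rank $\rho$ with a given determinant is $q_v^{s(W)-\gamma(\rho)-g}(1+O(q_v^{-1}))$, uniformly in the determinant.
\item For $y\geq1$, the bundles having a subbundle with $s(W)\leq-y$ have measure $O(q_v^{1-g-y})$.
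\item There are sets ${\mathcal S}_v$ with $\nu_v({\mathcal S}_v)=O(q_v^{-1})$ such that $E_v\in{\mathcal S}_v$ for every bundle $E$ on $S$ with $E_K$ special.
\end{enumerate}
\end{lem}

\begin{proof}
The mean in (1) is $M_\rho M_{r-\rho}M_r^{-1}q_v^{-\chi(V/W,W)}$, and $-\chi(V/W,W)=s(W)+\gamma(\rho)$. Summing over determinants, we get (2).

Let ${\mathcal S}_v$ consist of the bundles having a subbundle $W$ such that either $s(W)<\gamma(\rho)$, or $s(W)=\gamma(\rho)$ and $\det W$ is defined over $k$. Its measure is $O(q_v^{-1})$ by (1), since $g\geq1$. A subbundle of $E_K$ extends to a saturated subsheaf ${\mathcal W}\subset E$. Then ${\mathcal W}_v\to E_v$ is injective, and $\det{\mathcal W}_v$ is defined over $k$ because $\Pic S=\Z\oplus\Pic C$. If ${\mathcal W}_v$ is not saturated, saturation decreases $s$. Thus (3) holds.
\end{proof}

\begin{lem}\label{lem:quot}
Let $V$ be a bundle of rank $r$ on $C_v$ with $\mu_{\max}(V)\leq\lambda$. Then $V$ has $O(q_v^{s+b})$ semi-stable quotient bundles of rank $\rho$ and slope $\lambda$, where $s:=\rho(r\lambda-\deg V)$.
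\end{lem}

\begin{proof}
Let $U$ be semi-stable of rank $\rho$ and slope $\lambda$. It has no non-zero map to a twist of $V$ of degree $-1$. Hence $\dim\Hom(U,V\otimes K_C)\leq r\rho(2g-1)$, and $\dim\Hom(V,U)\leq s+r\rho g$ by Riemann--Roch. The mass of all $U$ is $O(q_v^{\rho^2(g-1)})$.
\end{proof}

The next lemma is the sieve of [Ek] and [Po], with a moving parameter.

\begin{lem}\label{lem:sieve}
Let $T$ be a projective $k$-variety and $Y\subset T\times\A^N$ a constructible set whose fibers over $T$ have dimension at most $N-2$. Let $f:\PP^1\to T$ have degree at most $B_1$. Choose $x_i\in k[t]$ uniformly and independently with $\deg x_i<n_i$, where $B_0\leq n_i\leq B_1$. Then the probability that $(f(v),x(v))\in Y$ for some $v$ with $\deg v>M\geq1$ is $O_Y(q^{-M}+B_1q^{-B_0})$.
\end{lem}

\begin{proof}
If $\deg v\leq B_0$, then $x(v)$ is uniform and the probability at $v$ is $O(q_v^{-2})$. These places contribute $O(q^{-M})$.

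Let $Y_i\subset T\times\A^i$ be the constructible set over which the fiber of $Y$ is dense in $\A^{N-i}$, and $Y_i'$ its image in $T\times\A^{i-1}$. Both have fibers of dimension at most $i-2$ over $T$. We set $z_i:=(f,x_1,\dots,x_i)$. If $z_N(v)\in Y$, we take the least $i$ with $z_i(v)\in Y_i$. Then $z_{i-1}(v)\in Y_i'\setminus Y_{i-1}$, so $x_i(v)$ lies in a set of $O(1)$ elements determined by $z_{i-1}(v)$.

The generic point of $z_{i-1}$ lies in $Y_i'$ with probability $O(q^{-B_0})$, since this imposes a non-trivial equation of bounded degree over $K$. If it does not, then $z_{i-1}(v)\in Y_i'$ for only $O(B_1)$ places, because the equations describing $Y'_i$ pull back to polynomials of degree $O(B_1)$. Each such place of degree $>B_0$ contributes $O(q^{-B_0})$.
\end{proof}

\section{Invariant measures}

Let $\Sigma$ be a finite set of closed points of $\PP^1$, and $R:=\prod_{v\in\Sigma}\kappa_v$. Let $\A_F$ be the adele ring of $F$. We set
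$$
\G(-):=SL_r(R\otimes_k-),\qquad \Y:=\G(F)\backslash\G(\A_F),\qquad H_c:=SL_r(F_c)\subset\G(F_c).
$$
We choose lattices $\Lambda_c\subset F_c^r$ defining $L\oplus\OO^{r-1}$, and let ${\mathbf K}=\prod_c{\mathbf K}_c$ be the stabilizer of $(R\otimes\Lambda_c)_c$. Then $\Y/{\mathbf K}$ classifies bundles on $\Sigma\times C$ with an identification of the determinant with $L$. The Haar probability measure induces $\nu_\Sigma:=\prod_{v\in\Sigma}\nu_v$.

Let $\kappa$ be the compositum of the $\kappa_v$. We set $I:=\Hom_k(R,\kappa)$ and $\widetilde F:=F\otimes\kappa$. We call $c$ {\it split} if $[\kappa:k]$ divides $\deg c$ and $\Lambda_c=\OO_c^r$, where $\OO_c$ is the complete local ring. For such $c$ we fix an embedding $\widetilde F\subset F_c$. Then $\G(F_c)=H_c^I$, and $H_c$ is the diagonal.

\subsection{Tightness}

We follow the method of Eskin and Margulis [EM].

\begin{lem}\label{lem:tight}
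If $o$ is split and $q_o$ is large, then the $H_o$-invariant probability measures on $\Y$ form a tight family.
\end{lem}

\begin{proof}
We fix $v\in\Sigma$. For $0\leq i\leq r$, let $\alpha_i(y)$ be the maximum of $q^{\deg W/r^2}$ over the subbundles $W$ of rank $i$ of the bundle on $C_v$ defined by $y$. For a uniformizer $z$ at $o$, we set
$$
(Af)(y):=\int_{SL_r(\OO_o)}f(yxa)\,dx,\qquad a:=\operatorname{diag}(z^{r-1},z^{r-3},\dots,z^{1-r}).
$$
When $y$ is replaced by $yxa$, the degree of a given $W$ changes by at most $i(r-i)\deg o$. It drops by exactly this amount if the reduction of $x$ is in general position with respect to $W$ at all points over $o$. This fails with probability $O(q_o^{-1})$. Hence for $0<i<r$, the operator $A$ multiplies $q^{\deg W/r^2}$ by at most $q_o^{-1/r^2}+O(q_o^{-3/4})\leq1/2$.

If the value of the maximal $W$ is at least $q_o^{1/2}$ times that of every other $W'$, then $W$ stays maximal and $A\alpha_i\leq\alpha_i/2$. Otherwise, using $W\cap W'$ and $W+W'$, we get $A\alpha_i\leq q_o^{1/2}(\alpha_{i-j}\alpha_{i+j})^{1/2}$ for some $j\geq1$. Therefore, for small $\eta>0$, the function $u:=\sum_{i=0}^r\eta^{i(r-i)}\alpha_i$ satisfies $Au\leq\frac34u+u_0$ with the constant $u_0:=\alpha_0+\alpha_r$. For an invariant probability measure $\mu$ and any $M$,
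$$
\int\min(u,M)\,d\mu\leq\limsup_{j\to\infty}\int\min(A^ju,M)\,d\mu\leq4u_0.
$$
Only finitely many bundles have $u$ below a given bound, and ${\mathbf K}$ is compact. Thus the lemma follows.
\end{proof}

\subsection{Rigidity}

We fix a split point $o$ and set $H:=H_o$, $G:=H^I$. By strong approximation, $\Y/\prod_{c\neq o}{\mathbf K}_c=\Gamma\backslash G$ for a lattice $\Gamma\subset\G(F)$. For $\sigma\neq\sigma'$ in $I$, the condition
$$
y_{o,\sigma}\,y_{o,\sigma'}^{-1}\in F_o^\times\, GL_r(\widetilde F)
$$
defines Borel subsets of $\Y$ and of $\Gamma\backslash G$, both denoted by $\Y_{\sigma\sigma'}$. For $B\subset I$, let $H_B\subset G$ be the diagonal copy of $H$ in the factors belonging to $B$. We recall that $H$ is perfect and that its proper normal subgroups are central.

\begin{lem}\label{lem:group}
Suppose that a subgroup of $G$ contains $H_B$ and an element $x$ with $x_\sigma=1$ and $x_{\sigma'}$ non-central, where $\sigma,\sigma'\in B$. Then it contains $H_{B'}$ for some non-empty $B'\subsetneq B$.
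\end{lem}

\begin{proof}
Replacing $x$ by a suitable commutator with $H_B$, we may assume that $x\in H^B$. Among the non-central elements of the subgroup which lie in $H^B$, we choose one whose set $B'$ of non-central coordinates has least cardinality. Then $B'\neq B$. Let $Q$ be the group of those elements in $H^B$ of our subgroup which are central outside $B'$. It is normalized by $H_B$, so it surjects onto each factor in $B'$. By minimality, it is modulo the center the graph of automorphisms of $H/Z(H)$. They commute with inner automorphisms, hence are trivial. Therefore $[Q,Q]=H_{B'}$.
\end{proof}

The following proof is Ratner's shearing argument [R], arranged as in [Ei]. A general classification in positive characteristic is given in [MSG], but our case can be treated directly.

\begin{lem}\label{lem:shear}
Let $\mu$ be an $H$-invariant ergodic probability measure on $\Gamma\backslash G$ with $\mu(\Y_{\sigma\sigma'})=0$ for all $\sigma\neq\sigma'$. Then $\mu$ is $G$-invariant.
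\end{lem}

\begin{proof}
We choose a partition of $I$ with the largest number of blocks $B$ such that $\mu$ is invariant under $Q:=\prod_BH_B$. We pick one index in each block, and let $T$ be the normal subgroup of elements whose coordinates at these indices are $1$. Then $G=Q\ltimes T$. We set $Q_0:=Q\cap SL_r(\OO_o)^I$.

{\it Step 1: some $Q$-orbit has positive measure.} Assume the contrary. Each elementary root subgroup $U=\{u(s)\mid s\in F_o\}$ of $H$ acts ergodically, by the Howe--Moore theorem [HM]. Averages over the compact groups $U_j:=\{u(s)\mid|s|\leq q_o^j\}$ form a reversed martingale. Hence there is a compact set $\Omega$ of measure close to $1$, consisting of points whose $U_j$-orbits equidistribute for every $U$. Let $\Omega_1$ be the set of $y$ such that at least $9/10$ of $yU_j$ lies in $\Omega$ for all $U$ and $j\geq 0$. Let $\Omega_2$ be the set of $y$ such that more than half of $yQ_0$ lies in $\Omega_1$. By the maximal inequality, we may assume that $\mu(\Omega_2)>0$.

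We set $T_\epsilon:=\{x\in T\mid\|x-1\|\leq\epsilon\}$, $\epsilon<1$. Some orbit of the open subgroup $T_\epsilon Q_0$ meets $\Omega_2$ in positive measure, hence in more than one $Q$-orbit. Translating by $Q_0$, we find $y,yx\in\Omega_1$ with $1\neq x\in T_\epsilon$. For small $\epsilon$, the element $x$ is not central, so it does not commute with some $U$. Then $x(s):=u(-s)xu(s)\in T$ is a non-constant polynomial in $s$ of degree at most $2$.

Let $j$ be least with $\sup_{|s|\leq q_o^j}\|x(s)-1\|>1$. Then $j\to\infty$ as $\epsilon\to0$. After rescaling this ball to $\OO_o$, the polynomials $x(s)-1$ lie in a compact set of non-zero polynomials. Thus $\|x(s)-1\|$ is bounded on the ball and bounded away from $0$ on $9/10$ of it, uniformly in $\epsilon$. We choose such an $s$ for which $yu(s)$ and $yxu(s)=yu(s)x(s)$ both lie in $\Omega$.

Letting $\epsilon\to0$ along a subsequence, we obtain $y',y'x'\in\Omega$ with $1\neq x'=\lim x(s)\in T$. The element $x'$ is unipotent, since $x(s)$ is conjugate to $x$. It commutes with $U$, since $x(s+s_0)-x(s)\to0$ for fixed $s_0$. The $U$-orbits of both $y'$ and $y'x'$ equidistribute, so $x'$ preserves $\mu$. By Lemma \ref{lem:group}, our partition can be refined. This is a contradiction.

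{\it Step 2.} Let $\Gamma yQ$ have positive measure, and assume that $\sigma\neq\sigma'$ lie in the same block. Let ${\mathcal A}$ be the $F_o$-span of the $\sigma'$-coordinates of $y^{-1}\Gamma y\cap Q$. For an idempotent matrix $e$ of rank one, we set $a:=z^{1-r}e+z(1-e)\in H$. For every compact open subgroup $Q_1\subset Q$, the set $\Gamma yQ_1$ has positive measure. By recurrence, $Q_1a^jQ_1$ meets $y^{-1}\Gamma y$ for infinitely many $j>0$. We rescale by $z^{(r-1)j}$, let $j\to\infty$ and then shrink $Q_1$. Since ${\mathcal A}$ is closed, we get $e\in{\mathcal A}$. Hence ${\mathcal A}$ is the full matrix algebra.

It follows that the solutions $\xi$ of the linear equations
$$
\lambda_\sigma\xi=\xi\lambda_{\sigma'}\qquad(\lambda\in\Gamma\cap yQy^{-1})
$$
form the line spanned by $y_\sigma y_{\sigma'}^{-1}$. The coefficients lie in $\widetilde F$. Therefore $\Gamma yQ\subset\Y_{\sigma\sigma'}$, against our assumption. Thus $Q=G$.
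\end{proof}

For translates of adelic orbits over number fields, compare [GO] with the next statement.

\begin{prop}\label{prop:rigid}
Let $\mu$ be an $H_o$-invariant probability measure on $\Y$. Assume that for infinitely many split $c$, it is invariant under $g_c^{-1}H_cg_c$, where $g_c\in\G(F_c)$ satisfies $g_{c,\sigma}^{-1}g_{c,\sigma'}\notin SL_r(\OO_c)$ for all $\sigma\neq\sigma'$. Then $\mu$ and the Haar measure have the same image in $\Y/{\mathbf K}$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:shear} and ergodic decomposition, it suffices to show that $\mu(\Y_{\sigma\sigma'})=0$. For $y\in\Y_{\sigma\sigma'}$, let $\xi\in PGL_r(\widetilde F)$ be the class of $y_{o,\sigma}y_{o,\sigma'}^{-1}$. For split $c\neq o$, the element
$$
\delta_c(y):=y_{c,\sigma}^{-1}\,\xi\, y_{c,\sigma'}\in PGL_r(F_c)
$$
does not depend on the representative of $y$. For each $y$, it lies in $PGL_r(\OO_c)$ for almost all $c$.

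For $c$ as in the statement, the distribution of $g_{c,\sigma}\delta_cg_{c,\sigma'}^{-1}$ is a finite measure on $PGL_r(F_c)$ invariant under conjugation by $H_c$. Such a measure is supported at $1$. Indeed, apply recurrence to a diagonal matrix whose entries have distinct absolute values. Then almost every element is diagonal. The same holds in each basis of a countable dense set, so almost every element is scalar. Hence for almost every $y\in\Y_{\sigma\sigma'}$ we have $\delta_c(y)=g_{c,\sigma}^{-1}g_{c,\sigma'}\notin PGL_r(\OO_c)$ for infinitely many $c$. Therefore $\mu(\Y_{\sigma\sigma'})=0$.
\end{proof}

\section{Bundles on $\PP^1\times C$}

In this section $d=\deg L$ is arbitrary.

\subsection{The product formula}

A {\it local model} of rank $\rho$ at $c$ is a bundle $\xi$ on $\PP^1_{\OO_c}$ with a trivialization over $\PP^1_{F_c}$. The quotient $\xi/(H^0(\xi)\otimes\OO)$ is filtered by line bundles of negative degree on the closed fiber. Let $\ell(\xi)$ be their number and $-|\xi|$ the sum of their degrees. Then $H^1(\xi(-1))$ has length $|\xi|$, and $H^1(\xi)$ has length $|\xi|-\ell(\xi)$. We quote two formulas.

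\begin{thm}\label{thm:known}
\begin{enumerate}
\item {\rm([Mo, \S3.3]; [Y2] for $\rho=2$.)} For the local models with a given lattice $H^0(\xi)$,
$$
W_c(u,T):=\sum_\xi u^{\ell(\xi)}T^{|\xi|}=\prod_{j\geq1}\prod_{i=1}^{\rho-1}\frac{1-q_c^{\rho j-i}uT^j}{1-q_c^{\rho j+i}uT^j}.
$$
\item {\rm([Y1, Thm. 0.4], taken point by point.)} The finite quotients of a bundle of rank $\rho$ on $S$ which are supported on a closed set $Y$, counted by their dimension over $k$, have the generating series $\prod_{j\geq1}\prod_{i=1}^\rho Z_Y(q^{\rho j-i}T^j)$.
\end{enumerate}
\end{thm}

Let ${\mathcal T}(N)$ be the family of bundles of rank $r$ on $S$ which are trivial on $\PP^1_F$, with determinant $\OO\boxtimes L$ and $c_2=N$. Such a bundle is given by its direct image on $C$ and its local models, and $N=\sum_c|\xi_c|\deg c$. The mass \eqref{eq:siegel} does not depend on the determinant. Hence the mass of ${\mathcal T}(N)$ is $M_r$ (taken over $k$) times the coefficient of $T^N$ in
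$$
\Phi(T):=\prod_cW_c(1,T^{\deg c})=\prod_{j\geq1}\prod_{i=1}^{r-1}\frac{Z_C(q^{rj+i}T^j)}{Z_C(q^{rj-i}T^j)}.
$$
Near the disc $|T|\leq q^{-2r}$, the only singularity is a simple pole at $q^{-2r}$. The product telescopes there, and the coefficient is asymptotic to $Z^*\zeta_C(2)\cdots\zeta_C(r-1)q^{2rN}$, where $Z^*:=\lim_{T\to1/q}(1-qT)Z_C(T)$. Since $\prod_v\zeta_{C_v}(j)=\zeta_C(j)\zeta_C(j-1)$ for $j>2$ and $\prod_v(1-q_v^{-1})\zeta_{C_v}(2)=(1-q^{-1})Z^*\zeta_C(2)$, we get
\begin{equation}\label{eq:mass}
(q-1)\sideset{}{'}\sum_{E\in{\mathcal T}(N)}1\sim c_0q^{2rN},\qquad
c_0:=\frac{q^{(r^2-1)(g-1)}}{1-q^{-1}}\prod_v(1-q_v^{-1})\omega_v.
\end{equation}

We fix a reduced divisor $D\subset C$. Let $G$ be a torsion free sheaf of rank $\rho$ with $G|_{\PP^1_F}\cong\OO(m)^\rho$, and $G_0:=G^{\vee\vee}(-m)$. Let $\lambda_c(G)$ be the $\OO_c$-length of the part of $G^{\vee\vee}/G$ on $\PP^1\times c$. We set
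$$
y_c(G):=\max\{h^1(G_0|_c),h^1(G_0^\vee|_c)\}+\lambda_c(G),\qquad y(G):=\sum_{c\in D}y_c(G)\deg c,
$$
with dimensions over $\kappa_c$. Then $y(G)\leq\Delta(G)/2\rho$.

\begin{lem}\label{lem:moment}
For given $\rho$, $\Delta$ and numerical class $c_1$, we have $\sum'_Gq^{3y(G)/4}=O(q^\Delta)$. For locally free $G$ of rank $\rho\geq2$, we have $\sum'_Gq^{3y(G)/2}=O(q^\Delta)$.
\end{lem}

\begin{proof}
By Theorem \ref{thm:known}, the unweighted series in $T^{\Delta/2\rho}$ has coefficients $O(q^\Delta)$. It suffices to see that the weighted factors at $c\in D$ converge at $T=q^{-2\rho}$. We have $h^1(\xi|_c)\leq|\xi|-\ell(\xi)$, and $W_c(q_c^{-\theta},q_c^{\theta-2\rho})$ converges for $\theta<\rho$. The same bound holds for $h^1(\xi^\vee|_c)$ by duality. For $Y=\PP^1\times D$, the series in Theorem \ref{thm:known} (2) converges at $T=q^{3/4-2\rho}$.
\end{proof}

\subsection{Harder--Narasimhan strata}

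Let $E$ be a bundle of rank $r$ with $\det E=\OO(e)\boxtimes L$ and $\Delta(E)=\Delta$. The splitting on $\PP^1_F$ defines a filtration $0=E_0\subset\dots\subset E_p=E$. The quotients $G_i$ are torsion free with generic splitting $\OO(m_i)^{r_i}$, where $m_1>\dots>m_p$. The {\it type} of $E$ consists of the numerical invariants of the $G_i$. We call $E$ {\it balanced} if $m_1-m_p\leq1$. For $1\leq j<p$, we set
$$
\rho_j:=r_1+\dots+r_j,\qquad\alpha_j:=m_j-m_{j+1},\qquad s_j:=s((E_j)_K).
$$
We also set $N_i:=\Delta(G_i)/2r_i\geq0$, $y_c(E):=\sum_iy_c(G_i)$ and $y(E):=\sum_iy(G_i)$. Then
\begin{equation}\label{eq:delta}
\Delta=2r\sum_iN_i+2\sum_j\alpha_js_j.
\end{equation}

\begin{lem}\label{lem:strata}
\begin{enumerate}
\item The sum $\sum'q^{3y(E)/2}$ over all balanced $E$ is $O(q^\Delta)$.
\item Let $0\leq t_j\leq rn$. For an unbalanced type with $s_j>\gamma(\rho_j)+t_j$ for all $j$,
$$
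{\sum}'q^{y(E)+\sum_j\alpha_jt_j}=O(q^{(1-\delta)\Delta})
$$
with a constant $\delta>0$. For given $e$, the number of such types is bounded by a polynomial in $\Delta$.
\end{enumerate}
\end{lem}

\begin{proof}
The case $p=1$ is Lemma \ref{lem:moment}. Let $p\geq2$. For $i<j$, we have $\Ext^2(G_j,G_i)=\Hom(G_i,G_j\otimes K_S)^\vee=0$. Thus the filtered sheaves with given quotients are counted with the factor $q^{-\sum_{i<j}\chi(G_j,G_i)}$. If $\mu_i$ is the slope of $(G_i)_K$, then
$$
\chi(G_j,G_i)=r_ir_j(m_i-m_j+1)(\mu_i-\mu_j+1-g)-r_jN_i-r_iN_j.
$$
We set $\theta_j:=(r_j+r_{j+1})/r$. Summing and using \eqref{eq:delta}, we get
\begin{multline*}
\sum_i\Delta(G_i)-\sum_{i<j}\chi(G_j,G_i)\\
=\Delta-\sum_i(r-r_i)N_i-\sum_j\{\alpha_j(s_j-\gamma(\rho_j))-\theta_js_j\}+O(1).
\end{multline*}
Since $\frac32y(G_i)\leq\frac34y(G_i)+\frac34N_i$, Lemma \ref{lem:moment} bounds $\sum'q^{3y(E)/2}$ over one type by $O(q^{\Delta-\Psi})$, where
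$$
\Psi:=\frac14\sum_iN_i+\sum_j\{\alpha_j(s_j-\gamma(\rho_j))-\theta_js_j\}.
$$
In the balanced case, $p=2$ and $\alpha_1=\theta_1=1$. Then $\Psi=(N_1+N_2)/4+O(1)$, and the type is determined by $N_1,N_2$. This proves (1).

In the unbalanced case, either $p\geq3$ or $\alpha_1\geq2$. Hence $\theta_j\leq(1-1/r)\alpha_j$. Let $\gamma_0\geq1$ be an upper bound for all $\gamma(\rho_j)+t_j$. The number $\alpha_j(s_j-\gamma(\rho_j)-t_j)-\theta_js_j$ is at least $\alpha_js_j/2r$ if $s_j\geq2r\gamma_0$. Otherwise it is at least $\alpha_j-s_j\geq\alpha_js_j/2r\gamma_0-2r\gamma_0$. Now (2) follows from \eqref{eq:delta}.
\end{proof}

\begin{defn}
$\N(e,\Delta)$ is the family of bundles $E$ of rank $r$ on $S$ with $\det E\cong\OO(e)\boxtimes L$ and $\Delta(E)=\Delta$ such that $E_K$ is not special. We always assume the necessary congruence $\Delta\equiv2ed\bmod2r$.
\end{defn}

Up to a twist, this family depends only on $e$ modulo $r$. It is empty for $\Delta<0$ by \eqref{eq:delta}. By Lemma \ref{lem:strata}, its mass is $O(q^\Delta)$, and its unbalanced part has mass $o(q^\Delta)$.

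\subsection{Restriction to fibers}

For a subbundle $W\subset E_v$ of rank $\rho$, the elementary transform $E':=\ker(E\to E_v/W)$ satisfies
\begin{equation}\label{eq:elem}
\begin{gathered}
0\to E_v/W\to E'_v\to W\to0,\\
\Delta(E')=\Delta(E)+2s(W)\deg v,\qquad e'=e-(r-\rho)\deg v.
\end{gathered}
\end{equation}
The pairs $(E,W)$ and $(E',E_v/W)$ determine each other and have the same automorphisms. The generic fiber and the other closed fibers do not change.

\begin{lem}\label{lem:langton}
The bundles $E\in\N(e,\Delta)$ with $\iota(E_v)>y$ have mass $O(q_v^{b-y}q^\Delta)$, uniformly in $v$ and $y\geq1$.
\end{lem}

\begin{proof}
Let $W\subset E_v$ be the maximal destabilizing subbundle, and $s:=-s(W)=\rho\,\iota(E_v)>y$. The bundles $E'$ have mass $O(q_v^{-2s}q^\Delta)$, and $\mu_{\max}(E'_v)\leq\mu(W)$. By Lemma \ref{lem:quot}, each $E'$ arises in $O(q_v^{s+b})$ ways. We sum over $\rho$ and $s$.
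\end{proof}

\begin{thm}\label{thm:equi}
Let $\varphi$ be a bounded function of the isomorphism classes of $E_v$, $v\in\Sigma$. Then as $\Delta\to\infty$,
$$
(q-1)\sideset{}{'}\sum_{E\in\N(e,\Delta)}\varphi(E)=\Bigl(c_0\int\varphi\,d\nu_\Sigma+o(1)\Bigr)q^\Delta.
$$
\end{thm}

\begin{proof}
{\it Step 1: the family ${\mathcal T}(N)$.} Let $\Xi_c$ be a set of representatives for the $H_c$-orbits of local models of rank $r$ with determinant $\det\Lambda_c$. For $\xi\in\Xi_c$, let $w_c(\xi)$ be the volume of the stabilizer of $\Lambda_c$ in $H_c$, divided by that of $\xi$. This is the number of models in the orbit having the same lattice $H^0(\xi)$. Hence $\sum_\xi w_c(\xi)T^{|\xi|}=W_c(1,T)$. We choose $g_c(\xi)\in\G(F_c)$ carrying $R\otimes\Lambda_c$ to the restriction of $\xi$ to $\Sigma$. The orbit with $|\xi|=0$ is represented by $\Lambda_c\otimes\OO$, with $g_c(\xi)=1$.

By gluing, a bundle in ${\mathcal T}(N)$, chosen with probability proportional to its mass, is obtained as follows. We choose $\xi=(\xi_c)\in\Xi:=\prod_c\Xi_c$ with weight $\prod_cw_c(\xi_c)$, subject to $\sum_c|\xi_c|\deg c=N$. We choose $x\in SL_r(F)\backslash SL_r(\A_F)$ according to the Haar measure, and glue the models $x_c\xi_c$. The restriction to $\Sigma\times C$ is given by $y:=x\cdot(g_c(\xi_c))_c\in\Y$.

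Let ${\mathbf P}_N$ be the law of $(\xi,y)$ on $\Xi\times\Y$. For each $c$ and $a\in H_c$, it is invariant under the homeomorphism
\begin{equation}\label{eq:inv}
(\xi,y)\longmapsto(\xi,\ y\,g_c(\xi_c)^{-1}a\,g_c(\xi_c)).
\end{equation}
Removing finitely many factors from $\Phi$ leaves its singularities near $|T|\leq q^{-2r}$ in place. Hence the law of $\xi$ converges to the product of the measures
$$
w_c(\xi_c)\,q_c^{-2r|\xi_c|}\big/\,W_c(1,q_c^{-2r}).
$$
Applying Lemma \ref{lem:tight} for each value of $\xi_o$, we see that the ${\mathbf P}_N$ are tight. Any limit is invariant under \eqref{eq:inv}. Thus for almost every $\xi$, its conditional measure $\mu_\xi$ on $\Y$ is invariant under all the groups $g_c(\xi_c)^{-1}H_cg_c(\xi_c)$.

In the limit, the events $|\xi_c|=1$ are independent, and their probabilities are comparable to $q_c^{-1}$ by Theorem \ref{thm:known}. The sum of $q_c^{-1}$ over split $c$ diverges. Hence almost surely $|\xi_c|=1$ for infinitely many split $c$. Likewise $|\xi_o|=0$ for some split $o$. A model with $|\xi|=1$ is the modification of a trivial model along a subbundle $\OO(-1)\subset\OO^r$ on the closed fiber. The fibers of this subbundle at distinct points are distinct lines. Therefore the lattices $g_{c,\sigma}(\xi)\Lambda_c$, $\sigma\in I$, are distinct. Proposition \ref{prop:rigid} now applies to $\mu_\xi$. Together with \eqref{eq:mass}, this proves the formula for ${\mathcal T}(N)$.

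{\it Step 2: $e=0$.} The bundles in $\N(0,2rN)$ outside ${\mathcal T}(N)$ are unbalanced, hence negligible. By Step 1 and Lemma \ref{lem:mean} (3), the proportion of ${\mathcal T}(N)$ outside $\N(0,2rN)$ has upper limit $O(q_v^{-1})$ for every $v$. Hence it tends to $0$.

{\it Step 3: general $e$.} We take $w\notin\Sigma$ with $\deg w\equiv e\bmod r$, fix a large integer $a$, and set $s:=ra-d$. For $V$ on $C_w$, let $\psi(V)$ be the number of quotient line bundles of degree $a$ whose kernel has $\mu_{\max}\leq a$. Let $\psi'(V)$ be the number of line subbundles of degree $a$ whose quotient has $\mu_{\max}\leq a$. Both vanish unless $\mu_{\max}(V)\leq a$, so they have finite support. By \eqref{eq:elem},
\begin{equation}\label{eq:pairs}
\sideset{}{'}\sum_{E\in\N(e,\Delta)}\varphi(E)\psi(E_w)
=\sideset{}{'}\sum_{E'\in\N(0,\Delta+2s\deg w)}\varphi(E')\psi'(E'_w).
\end{equation}
Below, $\epsilon_w$ denotes quantities which tend to $0$ as $\deg w\to\infty$, uniformly in $\Delta$. The computation in Lemma \ref{lem:mean} (1), with (2) applied to the quotient, gives $\int\psi'd\nu_w=q_w^{-s-\gamma(1)}(1+\epsilon_w)$.

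We take $a$ so large that $V^\vee\otimes A$ is globally generated with $H^1=0$ whenever $\iota(V)\leq3b+1$ and $A$ is a line bundle of degree $a$. The non-surjective maps $V\to A$ then form a proper subvariety of bounded degree in a space of dimension $s-r(g-1)$. Hence $\psi(V)=q_w^{s-\gamma(1)}(1+\epsilon_w)$ for these $V$. By Lemmas \ref{lem:quot} and \ref{lem:langton}, the remaining $E$ have mass $O(q_w^{-2b-1}q^\Delta)$ and contribute $O(q_w^{s-b-1}q^\Delta)$. Since $b\geq\gamma(1)$, the left side of \eqref{eq:pairs} is
$$
q_w^{s-\gamma(1)}\Bigl({\sum}'\varphi(E)+\epsilon_wq^\Delta\Bigr).
$$
We evaluate the right side by Step 2 for $\Sigma\cup\{w\}$. Letting $\Delta\to\infty$ and then $\deg w\to\infty$, we obtain the theorem.
\end{proof}

\section{Computation of $N(\beta)$}

We assume \eqref{eq:n}, except in Corollary \ref{cor:upper}.

\subsection{Curve classes and the thin set}

For a set $J$ of closed points of $P$, let $V_J$ be the intermediate bundle with $V_J/V_\emptyset\cong\OO_J$. A parabolic bundle is the same as $V_J$ together with {\it flags}: a line in the fiber at each point of $P\setminus J$, and a hyperplane at each point of $J$. For a subspace $W$ of the generic fiber, let $s_J(W)$ be its invariant in $V_J$. Stability means that $s_\emptyset(W)+s_P(W)>0$ for all $W$ over the algebraic closure. This sum is congruent to $\rho(2d+n)$ modulo $r$, so it is never $0$.

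\begin{lem}\label{lem:codim}
If $\iota(V_J)\leq b+2$, then the unstable flags on $V_J$ have codimension at least $2$.
\end{lem}

\begin{proof}
We set $V:=V_J$. Since $\mu_{\max}(V)-\mu_{\min}(V)\leq\iota(V)$, we have
$$
\dim\Hom(V,V\otimes K_C)\leq r^2(b+2g+1)\leq3gr^4.
$$
By Riemann--Roch, the tangent space $\Hom(W,V/W)$ of the Quot scheme has dimension at most $s_J(W)+3gr^4$.

At a geometric point of $P$, the flag is {\it incident} to $W$ if the line lies in $W$, or if the hyperplane contains $W$. This condition has codimension $\varkappa=r-\rho$ or $\varkappa=\rho$, respectively. We have
$$
s_\emptyset(W)+s_P(W)=2s_J(W)-\sum_{\text{incident}}\varkappa+\sum_{\text{others}}(r-\varkappa).
$$
If this is negative, then $\sum_{\text{incident}}\varkappa-s_J(W)\geq n/2$. Hence the codimension is at least $n/2-3gr^4\geq2$.
\end{proof}

By Lemmas \ref{lem:mean} (2) and \ref{lem:codim}, unstable parabolic bundles on $C_v$ have relative mass $O(q_v^{-2})$. Hence the product \eqref{eq:const} converges, and the unstable locus has codimension at least $2$ in the smooth stack of all parabolic bundles. The geometric Picard group of this stack is $\Z^2\oplus\Z^{P(\bar k)}$ (cf. [BH]). Its generators are $\det R\Gamma(V_\emptyset)$, the determinant of a fiber, and the fibers of $V_P/V_\emptyset$. Scalars act on them with weights $d+r(1-g)$, $r$ and $1$, and $\Pic X_{\bar k}$ is the part of weight $0$. Since $\gcd(r,d,n)=1$, there is an invariant class of weight $1$. Therefore $X$ has a universal family, $\Pic X$ has rank $l+1$, and $H^1(k,\Pic X_{\bar k})=0$. The convergence factors in \eqref{eq:const} are those of this Galois module.

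Thus a morphism $\PP^1\to X$ is a family $(E_J)_J$ on $S$ with stable fibers, up to a twist. Its automorphism group is $k^\times$. Its class is given by $e$, $c_2(E_\emptyset)$ and the degrees $a_c$ of $E_P/E_\emptyset$ on $\PP^1_{\kappa_c}$, modulo twists. These classes form a lattice of rank $l+1$. We set $A_c:=e-ra_c$. By Riemann--Roch,
\begin{equation}\label{eq:height}
\Delta_J:=\Delta(E_J)=\Delta_\emptyset+2\sum_{c\in J}A_c\deg c,\qquad
h=\Delta_J+\sum_{c\in P}B_c\deg c,
\end{equation}
where $B_c:=A_c$ for $c\notin J$ and $B_c:=-A_c$ for $c\in J$. The flag of $E_J$ at $c$ is a nowhere vanishing section, up to a scalar, of a bundle ${\mathcal V}_c$ of rank $r$ and degree $B_c$. Here ${\mathcal V}_c:=E_J|_c(-a_c)$ for $c\notin J$, and ${\mathcal V}_c$ is the dual of this bundle for $c\in J$.

Let $\Lambda$ be the cone defined by $\Delta_J\geq0$ for all $J$. Since $h$ is the mean of the $\Delta_J$, it is positive on $\Lambda\setminus\{0\}$.

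\begin{defn}
$Z\subset X(K)$ is the set of parabolic bundles on $C_K$ such that $V_J$ is special for some $J$.
\end{defn}

\begin{lem}\label{lem:thin}
$Z$ is thin.
\end{lem}

\begin{proof}
$Z$ is covered by the $K$-points of finitely many schemes $Y\to X$ parametrizing subbundles $W\subset V_J$ with given $\rho$ and $s\leq\gamma(\rho)$. The stack of extensions is smooth over that of pairs $(W,V_J/W)$. Hence $Y$ has pure dimension $\dim X+s-\gamma(\rho)\leq\dim X$, and $\det W$ defines a smooth map from $Y$ to the Picard scheme of $C$. Since $g\geq1$ and the Albanese variety of $X$ is trivial, no component of $Y$ is birational to $X$.
\end{proof}

\subsection{A uniform bound}

\begin{prop}\label{prop:bound}
We have $N(\beta)=0$ for $\beta\notin\Lambda$, and $N(\beta)=O(q^{h})$ for all $\beta$. The unbalanced families contribute $O(q^{h-\delta'\min_J\Delta_J})$ with a constant $\delta'>0$.
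\end{prop}

\begin{proof}
The first claim follows from \eqref{eq:delta}. The filtrations of section 4.2 for the various $E_J$ agree generically. For $c\in P$, let $i(c)$ be the index for which the graded pieces of $E_\emptyset$ and $E_P$ differ at the generic point of $\PP^1\times c$. We describe each family by means of
$$
J:=\{c\mid a_c>m_{i(c)}\},\qquad E:=E_J.
$$
We fix $J$, $E$ and the $i(c)$, and bound the number of flags. We write $i=i(c)$.

If $c\notin J$, the section lies in the saturation of $E_i|_c(-a_c)$. This saturation adds a length of at most $\sum_{j>i}\lambda_c(G_j)$, and $m_j\geq a_c$ for $j\leq i$. Hence the space of such sections has dimension at most
\begin{equation}\label{eq:line}
\sum_{j\leq i}r_j(m_j-a_c+1)+y_c(E)\leq B_c+r+y_c(E)+\sum_{j\geq i}\alpha_j(r-\rho_j).
\end{equation}
If $c\in J$, the section is a map $(E/E_{i-1})|_c\to\OO(a_c)$, and $a_c>m_j$ for $j\geq i$. The dimension is at most
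\begin{equation}\label{eq:plane}
\sum_{j\geq i}r_j(a_c-m_j+1)+y_c(E)\leq B_c+r+y_c(E)+\sum_{j<i}\alpha_j\rho_j.
\end{equation}
We take $D\supset P$. By \eqref{eq:height}, the number of flags is $O(q^{h-\Delta_J+y(E)+\sum_j\alpha_jt_j})$, where
$$
t_j:=(r-\rho_j)\sum_{c\notin J,\ i(c)\leq j}\deg c+\rho_j\sum_{c\in J,\ i(c)>j}\deg c.
$$
Let $J'$ be obtained from $J$ by adding the points in the first sum and removing those in the second. Then $s_j-t_j=s_{J'}((E_j)_K)$. This exceeds $\gamma(\rho_j)$ for a point outside $Z$. Hence Lemma \ref{lem:strata} gives both bounds.
\end{proof}

\subsection{The main term}

For $\epsilon>0$, let $\Lambda_\epsilon$ be the set of classes with $\Delta_J\geq\epsilon h$ and $|A_c|\geq\epsilon h$ for all $J$ and $c$.

\begin{prop}\label{prop:main}
As $h\to\infty$ in $\Lambda_\epsilon$, we have $N(\beta)=(c_X+o(1))q^h$. For any finite set $\Sigma_0$ of places, the values at $\Sigma_0$ of the morphisms counted become uniformly distributed in $\prod_{v\in\Sigma_0}X(\kappa_v)$.
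\end{prop}

\begin{proof}
We now take $J:=\{c\mid A_c<0\}$ and $E:=E_J$, with $0\leq e<r$. Then $B_c\geq\epsilon h$ and $E\in\N(e,\Delta_J)$, formed with the determinant $L(J)$.

We first choose $D$. The bundles $V$ with determinant $L(J)$ and $\iota(V)\leq b+2$ form a bounded family. We fix a line bundle $A$ on $C$ such that all $V\otimes A$ are globally generated with $H^1=0$. Let $U_V$ be the kernel of the evaluation map. We take $D\supset P$ so large that
$$
H^0(V'\otimes A(-D))=\Hom(U_V,V'\otimes A(-D))=0
$$
for all such $V,V'$, and we trivialize $A|_D$. Then $V$ with a frame on $D$ is determined by the subspace $H^0(V\otimes A)\subset\OO_D^r$. This is a point of a fixed Grassmannian $T$. A point of $\A^{rn}$ gives a vector or covector at each geometric point of $P$. Let $Y\subset T\times\A^{rn}$ be the constructible set of pairs coming from a framed $V$, for which one of these vectors vanishes or the flags are unstable. By Lemma \ref{lem:codim} and $r\geq2$, it satisfies the hypothesis of Lemma \ref{lem:sieve}.

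Unbalanced $E$ contribute $o(q^h)$ by Proposition \ref{prop:bound}. For balanced $E$, the inequality $B_c\geq0$ implies that $m_p\geq a_c$ for $c\notin J$ and $a_c\geq m_1$ for $c\in J$. As in \eqref{eq:line} and \eqref{eq:plane}, we get $h^0({\mathcal V}_c)\leq B_c+r+y_c(E)$. By Lemma \ref{lem:strata} (1), the balanced $E$ with $y(E)>y_0$ contribute $O(q^{h-y_0/2})$, and their mass is $O(q^{\Delta_J-y_0})$. We fix $y_0$ and discard them. The splitting types of $E|_c$, $c\in D$, are now bounded.

For each remaining $E$, we choose a random element
$$
x\in{\mathbb V}:=\bigoplus_{c\in P}H^0({\mathcal V}_c),\qquad\#{\mathbb V}=q^{h-\Delta_J+rn}.
$$
We call $x$ {\it good at $v$} if $x(v)$ vanishes nowhere on $P\otimes\kappa_v$ and defines stable flags on $E_v$. Morphisms to $X$ correspond to those $x$ which are good everywhere, modulo $\prod_c\kappa_c^\times$. Let $\Sigma$ be the set of places of degree at most $M$.

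By Lemma \ref{lem:langton}, the $E$ with $\iota(E_v)>b+2$ for some $v\notin\Sigma$ have mass $O(q^{\Delta_J-M})$. For the other $E$, splittings of the $E|_c$ give a frame on $\A^1\times D$. Let $\pi:S\to\PP^1$ be the projection. The inclusion $\pi_*(E\otimes A)\subset\pi_*(E|_{\PP^1\times D})$ defines a morphism $f:\PP^1\to T$, whose value at $v\notin\Sigma$ represents the framed bundle $E_v$. Since $R^1\pi_*(E\otimes A)$ is torsion,
$$
\deg\pi_*(E\otimes A)\geq\deg R\pi_*(E\otimes A)=-\Delta_J/2r+O(1).
$$
Hence $\deg f=O(h)$. The coordinates of $x$ are independent polynomials with degree bounds $B_c/r+O(1)$. By Lemma \ref{lem:sieve}, $x$ fails to be good at some $v\notin\Sigma$ with probability $O(q^{-M})+o(1)$.

For large $h$, the values $x(v)$, $v\in\Sigma$, are independent and uniform. Let $\varphi_v(E_v)$ be the probability that $x$ is good at $v$. The stable parabolic bundles on $C_v$ have mass $\#X(\kappa_v)/(q_v-1)$. Hence \eqref{eq:siegel} gives
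$$
\int\varphi_v\,d\nu_v=\frac{\#X(\kappa_v)}{\omega_v\,q_v^{\dim X}}\prod_{x'\in P\otimes\kappa_v}(1-q_{x'}^{-1}).
$$
By Theorem \ref{thm:equi}, the number of morphisms obtained, divided by $q^h$, is
$$
\frac{c_0\,q^{rn}}{\prod_{c\in P}(q_c-1)}\prod_{v\in\Sigma}\int\varphi_v\,d\nu_v+O(q^{-M}+q^{-y_0/2})+o(1).
$$
The first term tends to $c_X$ as $M\to\infty$.

Some of these morphisms may lie in $Z$, because $(E_{J'})_K$ is special for another $J'$. For any fixed $v$, they satisfy $(E_{J'})_v\in{\mathcal S}_v$. The mass measure on parabolic bundles on $C_v$ projects to $\nu_v$ under each map to $V_{J'}$. Hence the same count, with this one local condition, bounds their number by $O(q^h/q_v)+o(q^h)$. As $v$ is arbitrary, they are negligible. Letting $M,y_0\to\infty$, we get the first claim. For the second, we replace stability at $v\in\Sigma_0$ by the condition of being a given point of $X(\kappa_v)$.
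\end{proof}

\subsection{Main results}

\begin{thm}\label{thm:main}
Let $q$ be any prime power, $g\geq1$, $r\geq2$, $\gcd(r,2d+n)=1$ and $n\geq7gr^4$. Then $\Lambda$ is the nef cone of curves of $X$, and outside the thin set $Z$,
$$
\sum_{h(\beta)=m}N(\beta)=\bigl(c_X\,\#\{\beta\in\Lambda\mid h(\beta)=m\}+o(m^l)\bigr)q^m.
$$
In particular, the Batyrev--Manin--Peyre formula \eqref{eq:manin} holds for $X$ over ${\mathbb F}_q(t)$.
\end{thm}

\begin{proof}
The number of classes in $\Lambda\setminus\Lambda_\epsilon$ with $h=m$ is $O(\epsilon m^l+m^{l-1})$. We apply Proposition \ref{prop:bound} to them and Proposition \ref{prop:main} to the others, and let $\epsilon\to0$. This gives the formula.

By the equidistribution in Proposition \ref{prop:main}, large multiples of a class in $\Lambda_\epsilon$ are represented by curves not contained in a given divisor. Hence $\Lambda$ consists of nef classes. Conversely, $V_J$ is semi-stable at a general point of $X$. By Faltings [F], there is then a bundle $V'$ on $C_{\bar k}$ with $H^*(V_J\otimes V')=0$. The associated theta divisor has degree $\operatorname{rk}(V')\Delta_J/2r$ on a curve class. Hence $\Delta_J\geq0$ on nef classes.
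\end{proof}

\begin{rem}
Our lattice of classes has index $\prod_c\deg c$ in $\Hom(\Pic X,\Z)$. If the latter normalizes the measure, the theorem gives
$$
\lim_{s\to1+}(s-1)^{l+1}\sum_{x\in X(K)\setminus Z}q^{-sh(x)}
=\frac{c_X}{(\log q)^{l+1}\prod_c\deg c}\int_\Lambda e^{-h}.
$$
The factor in front of the integral is Peyre's Tamagawa number. This is the form of the prediction in [P2].
\end{rem}

Finally, we consider bundles without parabolic structure. Let $g\geq2$, $\gcd(r,d)=1$ and $P=\emptyset$, so that $X$ is the moduli space of stable bundles of rank $r$ and determinant $L$. Let $N(m)$ be the number of morphisms of anticanonical degree $2m$ outside $Z$.

\begin{cor}\label{cor:upper}
For $P=\emptyset$, we have $\limsup_{m\to\infty}q^{-2m}N(m)\leq c_X$.
\end{cor}

\begin{proof}
The morphisms belong to $\N(e,2m)$ with $ed\equiv m\bmod r$. We apply Theorem \ref{thm:equi} to the condition of stability at all $v\in\Sigma$, and enlarge $\Sigma$.
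\end{proof}

We do not prove the opposite inequality. It requires control of the fibers $E_v$ of small instability at large places, which Lemma \ref{lem:langton} does not give.

\end{document}
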